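# A short proof that the cotriple resolution of a dg algebra is a cofibrant resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse proved that the geometric realization of the cotriple resolution of a differential graded $E_\infty$-algebra or commutative algebra is a cofibrant resolution of that algebra. We give a short proof that treats all his cases at once. The normalized total complex $NX$ of a simplicial algebra $X$ is again an algebra. The zigzag $X_n\to N(X^{\Delta^n})\leftarrow NX$ shows that, in the homotopy category, every map from $X$ to a constant simplicial algebra factors through $NX$. The weak equivalence then follows from the extra degeneracy and the Yoneda lemma.

## 1. Introduction

### The theorem

Let $k$ be a commutative ring, and let $\mathrm{Ch}$ be the category of unbounded chain complexes of $k$-modules with its projective model structure. Let $P$ be an operad in $\mathrm{Ch}$ and $\mathcal C$ the category of $P$-algebras. We call $P$ *admissible* if the quasi-isomorphisms and the surjections are the weak equivalences and the fibrations of a model structure on $\mathcal C$. The Barratt–Eccles operad $E$ and its unitary version $E_+$ are admissible [BF, §3.1]. So is every operad when $k\supset\mathbb Q$ [Hin, §2].

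We consider either of two free–forgetful adjunctions $F:\mathcal V\rightleftarrows\mathcal C:U$.

* In the *plain case*, $\mathcal V=\mathrm{Ch}$.
* In the *pointed case*, $P(0)=k$, $\mathcal V=k/\mathrm{Ch}$, and $U$ remembers the unit $k\to A$.

Both are Quillen adjunctions, because $U$ preserves fibrations and weak equivalences. Write $\iota$ for the unit and $\epsilon$ for the counit, and put $G=FU$. The *cotriple resolution* of an algebra $A$ is the simplicial algebra $R=R(A)$ given by
$$R_n=G^{n+1}A,\qquad d_i=G^i\epsilon\, G^{n-i},\qquad s_j=G^j(F\iota U)G^{n-j}.$$
It is augmented over $A$ by $\epsilon$. Its geometric realization $|R|$ is formed in the model category $\mathcal C$, as recalled in §2.

**Theorem.** *Let $P$ be admissible. Assume that $k$ is a field, or that each $P(r)$ is a cofibrant complex of $k[\Sigma_r]$-modules. Let $A$ be a $P$-algebra such that $UA$ is cofibrant in $\mathcal V$. Then $R$ is Reedy cofibrant, $|R|$ is a cofibrant algebra, and $|\epsilon|:|R|\to A$ is a weak equivalence.*

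Over a field, the hypothesis on $A$ is automatic in the plain case. In the pointed case it says that $k\to A$ is injective, which for $E_+$ and for the unitary commutative operad $\mathit{Com}_+$ means $A\neq0$. So the statement contains the three theorems of Fresse [F]:

* Theorem 1 is the plain case for $P=E$.
* Theorem 2 is the pointed case for $P=E_+$.
* Theorem 3 is the pointed case for $P=\mathit{Com}_+$ in characteristic zero.

It also contains the versions of Theorems 1 and 2 over a general ring that are stated in [F], since each $E_+(r)$ is a bounded below complex of free $k[\Sigma_r]$-modules.

### Previous proofs

The difficulty is that $|R|$ is a colimit of algebras, whereas the standard contraction of $R$ exists only on underlying complexes. I know of two ways in which this has been overcome.

**Computing the realization.** Fresse [F] constructs explicit cosimplicial frames from the coaction of $E$ on the chains of simplices, and identifies $|R|$ with a quasi-free algebra. He treats a universal case, in bimodules over $E$, by a spectral sequence and the acyclicity of an operadic bar complex. He returns to algebras through homotopy invariance theorems for relative composition products. The unitary and commutative cases need further arguments.

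**Induction over cells.** Harper [Ha, Theorems 1.6 and 1.8] proved that the forgetful functor commutes with homotopy colimits of simplicial algebras, and deduced that an algebra is the homotopy colimit of its cotriple resolution. For chain complexes he works in characteristic zero, and he notes that the results hold over a ring when the model structures exist. Related preservation theorems are due to Lurie [L, §§4.1.8, 4.5.4], Hinich [Hin, §4] and Pavlov–Scholbach [PS, Proposition 7.9]; see [M] for a recent equivariant version. Once such a theorem is granted, the weak equivalence follows quickly. But the theorem contains the difficulty. It is proved by building cofibrant diagrams of algebras from cells and analysing the underlying object of each pushout along a free map.

### What is new

The contribution is the proof, specifically the argument of §3, which replaces both methods. It computes no colimit of algebras and uses no cell induction, explicit frame or operadic module. It uses no special property of the operad. The construction on which it rests is a *limit* of algebras, so it can be read off on underlying complexes.

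Section 4 finishes the proof, and includes a direct verification of Reedy cofibrancy in place of the tree decomposition of [F]. No result of [F] and no preservation theorem for homotopy colimits is used. In fact, §5 recovers Harper's theorem for dg algebras in a few more lines.

The ingredients have precedents.

* The algebra structure on the total complex of a simplicial algebra is classical; see [KM].
* Applying a functor to the cotensors $X^{\Delta^n}$ is a device of Waldhausen [Wa, §3.1] and of Rezk–Schwede–Shipley [RSS, §6], who use it to make functors simplicial.
* Rodríguez González [RG1, Theorem 5.1] proves that an abstract "total complex" functor is homotopy left adjoint to the constant functor. Her axioms require it to preserve finite coproducts up to weak equivalence. For algebras this is again a statement about colimits, and our argument does not need it.

## 2. Standard facts

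For a model category $\mathcal M$, let $s\mathcal M$ be the category of simplicial objects and $c:\mathcal M\to s\mathcal M$ the constant functor. Weak equivalences in $s\mathcal M$ are defined levelwise. We write $\mathrm{Ho}$ for localization at the weak equivalences, and $[-,-]$ for morphisms in the localization.

### Realization

Let $X\in s\mathcal M$ be Reedy cofibrant. Choose a cosimplicial frame $X\otimes\Delta^\bullet$ on $X$ in the Reedy model category. As in [F], the realization is
$$|X|=\int^{n}X_n\otimes\Delta^n .$$
Up to weak equivalence it does not depend on the frame. An augmentation $e:X\to cA$ induces a map $|e|:|X|\to A$ through the projections $X_n\otimes\Delta^n\to X_n$. We use only that $|X|$ is a cofibrant model of the homotopy colimit:

**(R)** *The object $|X|$ is cofibrant. There are bijections $[\,|X|,B]\cong[X,cB]$, natural in $B\in\mathrm{Ho}(\mathcal M)$, under which $|e|$ corresponds to $e$ for every augmentation $e$.*

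See [Hir, §19.8, in particular Theorem 19.8.7] for cofibrancy and the comparison with the Bousfield–Kan homotopy colimit. See [RG2] for the fact that the latter is the derived functor of the colimit and is left adjoint to $c$ on homotopy categories; compare also [AØ]. Statement (R) holds in every model category and involves no forgetful functor.

### Normalization

For a simplicial chain complex $X$, let $NX$ be the direct sum total complex of its normalization:
$$(NX)_q=\bigoplus_{m\ge0}\Big(X_m\Big/\sum_j s_jX_{m-1}\Big)_{q-m}.$$
Then $Nc=\mathrm{id}$. We use three classical properties; see [We, Chapter 8] and [KM].

**(N1)** *$N$ takes levelwise quasi-isomorphisms to quasi-isomorphisms.* Indeed, the $m$-th normalized term is a natural direct summand of $X_m$. Filter by $m$, apply the five lemma, and pass to the union.

**(N2)** *$N$ takes simplicially homotopic maps to chain homotopic maps.*

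**(N3)** *The Eilenberg–Zilber shuffle map $NX\otimes NY\to N(X\otimes Y)$ is natural, associative, commutative and unital. It is the identity when $X$ and $Y$ are constant.*

By (N3), if $X$ is a simplicial $P$-algebra, then $NX$ is a $P$-algebra with operations
$$P(r)\otimes(NX)^{\otimes r}\longrightarrow N\big(cP(r)\otimes X^{\otimes r}\big)\longrightarrow NX .$$
We obtain a functor $N:s\mathcal C\to\mathcal C$ with $Nc=\mathrm{id}$. By (N1) it descends to homotopy categories. The inclusion $X_0\to NX$ is a map of algebras, since it is obtained by applying $N$ to the canonical map $cX_0\to X$.

## 3. The main argument

**Lemma 1.** *There is a natural transformation $\eta_X:X\to cNX$ on $\mathrm{Ho}(s\mathcal C)$ such that $\eta_{cB}=\mathrm{id}$ for every algebra $B$.*

*Proof.* For a simplicial set $S$, let $X^S$ be the usual cotensor:
$$(X^S)_m=\mathrm{Hom}_{s\mathrm{Set}}(S\times\Delta^m,X).$$
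Here maps are taken in each chain degree separately. The differential and the operations are defined pointwise, so $X^S$ is a simplicial algebra.

Define a simplicial algebra $WX$ by $(WX)_n=N(X^{\Delta^n})$. There are maps of algebras
$$X_n=(X^{\Delta^n})_0\ \xrightarrow{\ \alpha\ }\ N(X^{\Delta^n})\ \xleftarrow{\ \beta\ }\ N(X^{\Delta^0})=NX .$$
The map $\alpha$ is the inclusion of simplicial degree $0$, and $\beta$ is induced by $\Delta^n\to\Delta^0$. Both are natural in $[n]$ and in $X$. They therefore form a natural zigzag $X\to WX\leftarrow cNX$ in $s\mathcal C$.

A contraction $\Delta^n\times\Delta^1\to\Delta^n$ onto the last vertex induces a map $X^{\Delta^n}\to(X^{\Delta^n})^{\Delta^1}$. This homotopy exhibits $X$ as a simplicial deformation retract of $X^{\Delta^n}$. By (N2), $\beta$ is a levelwise quasi-isomorphism.

Put $\eta=\beta^{-1}\alpha$. It is natural for maps in $s\mathcal C$, hence also for inverses of weak equivalences, and hence on $\mathrm{Ho}(s\mathcal C)$.

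If $X=cB$, then $X^{\Delta^n}=cB$, because each $\Delta^n\times\Delta^m$ is connected. In that case $\alpha$ and $\beta$ are identities. ∎

**Proposition 2.** *Let $X$ be a Reedy cofibrant simplicial algebra and $e:X\to cA$ an augmentation. If $Ne:NX\to A$ is a quasi-isomorphism, then so is $|e|:|X|\to A$.*

*Proof.* Let $B$ be an algebra. For any $f\in[X,cB]$, Lemma 1 gives
$$f=\eta_{cB}\circ f=c(Nf)\circ\eta_X. \tag{1}$$
So $f$ is determined by $Nf$. In other words, the second map in
$$[A,B]\xrightarrow{\ g\,\mapsto\, c(g)\circ e\ }[X,cB]\xrightarrow{\ N\ }[NX,B]$$
is injective. The composite is precomposition with $Ne$, so it is bijective. Hence both maps are bijective.

By (R), the first map is identified with $|e|^*:[A,B]\to[\,|X|,B]$. By the Yoneda lemma, $|e|$ is an isomorphism in $\mathrm{Ho}(\mathcal C)$. It therefore induces an isomorphism on homology. ∎

## 4. Proof of the theorem

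Put $R_{-1}=A$. The units
$$\iota:UR_{n-1}\to UFUR_{n-1}=UR_n\qquad(n\ge0)$$
form the usual extra degeneracy of the augmented simplicial object $UR\to UA$. Thus $\epsilon:R\to cA$ is a simplicial homotopy equivalence on underlying simplicial chain complexes. By (N2), $N\epsilon$ is a quasi-isomorphism. In view of (R) and Proposition 2, it remains only to check the following.

**Lemma 3.** *Under the hypotheses of the theorem, $R$ is Reedy cofibrant.*

*Proof.* Write $R_n=FK_n$ with $K_n=UR_{n-1}$. By their defining formulas, all degeneracies $s_j$ of $R$, and all faces $d_i$ with $i\ge1$, are images under $F$ of maps between the $K_n$. We give these maps the same names. They are the structure maps and the extra degeneracy of $UR\to UA$, with indices raised by one. So they satisfy the simplicial identities that do not involve $d_0$. In particular,
$$d_{j+1}s_j=\mathrm{id},\qquad\text{and for } i<j:\quad d_{j+1}s_i=s_id_j,\quad s_js_i=s_is_{j-1}.$$

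Let $L_n$ be the colimit in $\mathcal V$ of the $K_m$, taken over the non-identity surjections $[n]\to[m]$. Let $\lambda_n:L_n\to K_n$ be the canonical map. Since $F$ preserves colimits, $F\lambda_n$ is the $n$-th latching map of $R$. Since $F$ preserves cofibrations, it suffices to show that $\lambda_n$ is a cofibration. For $n=0$ this is the hypothesis on $A$.

Let $n\ge1$. The indexing category is connected, so $L_n$ is also the colimit in $\mathrm{Ch}$. The structure maps $t_0,\dots,t_{n-1}:K_{n-1}\to L_n$ are jointly epimorphic. They satisfy $\lambda_nt_j=s_j$, and $t_js_i=t_is_{j-1}$ for $i<j$.

We split $\lambda_n$ by dualizing Moore's horn-filling argument for simplicial groups. Define chain maps $\rho_0,\dots,\rho_n:K_n\to L_n$ by
$$\rho_0=0,\qquad \rho_{j+1}=\rho_j+(t_j-\rho_js_j)\,d_{j+1}.$$
We claim that $\rho_js_i=t_i$ for all $i<j$. Assume this for $j$. Then $\rho_{j+1}s_j=t_j$, because $d_{j+1}s_j=\mathrm{id}$. For $i<j$, the correction term vanishes on $s_i$:
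$$(t_j-\rho_js_j)\,d_{j+1}s_i=(t_j-\rho_js_j)\,s_id_j=(t_i-\rho_js_i)\,s_{j-1}d_j=0 .$$
This proves the claim, and it follows that $\rho_n\lambda_n=\mathrm{id}$.

So $\lambda_n$ is the inclusion of a direct summand, and its complement is a retract of $K_n$. It is therefore a cofibration provided that the complex $K_n=(UF)^nUA$ is cofibrant. Over a field every complex is cofibrant, and the proof is complete. Over a general ring, apply the next lemma $n$ times. ∎

**Lemma 4** (needed only when $k$ is not a field). *If each $P(r)$ is a cofibrant complex of $k[\Sigma_r]$-modules, then $UF$ preserves cofibrant objects of $\mathcal V$.*

*Proof.* Let $M$ be a cofibrant complex. Then $M^{\otimes r}$ is cofibrant, so the functor $\mathrm{Hom}_k(M^{\otimes r},-)$ preserves surjective quasi-isomorphisms. By adjunction and the lifting property of $P(r)$, the complex
$$S_r(M)=P(r)\otimes_{\Sigma_r}M^{\otimes r}$$
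is cofibrant. This settles the plain case, where $UFM=\bigoplus_rS_r(M)$.

For the pointed case, recall that the cofibrations of $\mathrm{Ch}$ are the degreewise split injections with cofibrant cokernel [Ho, Proposition 2.3.9]. Let $k\to K$ be a cofibration with cokernel $M$. If we forget differentials, then $K=k\oplus M$ and $FK$ is the free algebra on $M$. The filtration of the complex $UFK$ by word length is therefore degreewise split. It starts at $P(0)=k$ and has successive quotients $S_r(M)$. Hence $k\to UFK$ is a cofibration. ∎

This completes the proof of the theorem.

## 5. Two complements

Neither of the following is needed above.

### Arbitrary simplicial algebras

Lemma 1 and formula (1) use no model structure. For a non-admissible operad they hold in the localizations at the quasi-isomorphisms, formed in a larger universe if necessary.

**Proposition 5.** *For every operad $P$ over every commutative ring, $N:\mathrm{Ho}(s\mathcal C)\to\mathrm{Ho}(\mathcal C)$ is left adjoint to $c$.*

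*Proof.* Take $\eta$ as unit and the identity $Nc=\mathrm{id}$ as counit. One triangle identity is $\eta_{cB}=\mathrm{id}$. The other is $N\eta_X=\mathrm{id}$. Applying $N$ to (1) with $f=\eta_X$ shows that $N\eta_X$ is idempotent, so it suffices to show that it is invertible.

The complex $NWX$ is the normalized total complex of the bisimplicial chain complex
$$(n,m)\mapsto\mathrm{Hom}(\Delta^n\times\Delta^m,X).$$
The maps $N\alpha$ and $N\beta$ are the inclusions of the parts $m=0$ and $n=0$. Exchanging the two factors, with the sign $(-1)^{nm}$, is an automorphism of this complex that interchanges the two inclusions. Since $N\beta$ is a quasi-isomorphism by (N1), so is $N\alpha$. ∎

Thus the homotopy colimit of any simplicial algebra is its total complex with the shuffle operations. This recovers [Ha, Theorem 1.6] for algebras in chain complexes.

In particular, every algebra over every dg operad is the homotopy colimit of its cotriple resolution, in the sense of this adjunction. This applies to the operads in the closing outlook of [F], whose algebras may have only a semi-model structure. We do not discuss frames in semi-model categories here.

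### Cochain algebras

Let $k$ be a field of characteristic zero, and let $A$ be a unitary commutative cochain algebra in non-negative degrees with $H^0(A)=k$. Fresse remarks that the theorem then also holds in the model category of such non-negatively graded algebras [BG]. Here is the deduction, by the adjunction he indicates.

The inclusion $J$ into unbounded algebras is right Quillen, and its left adjoint $\tau$ satisfies $\tau J=\mathrm{id}$. We have $R(JA)=JR(A)$. The functor $\tau$ preserves Reedy cofibrant objects, frames on them, and coends. So $R(A)$ is Reedy cofibrant, and $\tau|R(JA)|$ is a realization of it.

Choose a Sullivan model $m:M\to A$ [FHT, Proposition 12.1]. The algebra $JM$ is built by freely attaching generators, so it is cofibrant. The map $|\epsilon|:|R(JA)|\to JA$ is a quasi-isomorphism by the theorem, and it is surjective because $R_0\to A$ is. Hence $Jm$ lifts to a weak equivalence $\ell:JM\to|R(JA)|$ between cofibrant algebras. Then $\tau\ell$ is a weak equivalence and $\tau|\epsilon|\circ\tau\ell=m$. So $\tau|\epsilon|:|R(A)|\to A$ is a weak equivalence.

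## References

[AØ] S. Arkhipov and S. Ørsted, *Homotopy (co)limits via homotopy (co)ends in general combinatorial model categories*, arXiv:1807.03266.

[BF] C. Berger and B. Fresse, *Combinatorial operad actions on cochains*, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135–174.

[BG] A. K. Bousfield and V. K. A. M. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. Amer. Math. Soc. 8 (1976), no. 179.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Grad. Texts in Math. 205, Springer, 2001.

[F] B. Fresse, *The cotriple resolution of differential graded algebras*, Proc. Amer. Math. Soc. 144 (2016), 4693–4707.

[Ha] J. E. Harper, *Bar constructions and Quillen homology of modules over operads*, Algebr. Geom. Topol. 10 (2010); arXiv:0802.2311.

[Hin] V. Hinich, *Rectification of algebras and modules*, Doc. Math. 20 (2015); arXiv:1311.4130.

[Hir] P. S. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

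[Ho] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[KM] I. Kriz and J. P. May, *Operads, algebras, modules and motives*, Astérisque 233 (1995).

[L] J. Lurie, *Higher Algebra*, 2017.

[M] G. Marc, *On sifted homotopy colimits of algebras over an $N_\infty$-operad*, arXiv:2604.00734.

[PS] D. Pavlov and J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topol. 11 (2018); arXiv:1410.5675.

[RSS] C. Rezk, S. Schwede and B. Shipley, *Simplicial structures on model categories and functors*, Amer. J. Math. 123 (2001), 551–575.

[RG1] B. Rodríguez González, *Simplicial descent categories*, J. Pure Appl. Algebra 216 (2012); arXiv:0808.3684.

[RG2] B. Rodríguez González, *Realizable homotopy colimits*, Theory Appl. Categ. 29 (2014); arXiv:1104.0646.

[Wa] F. Waldhausen, *Algebraic K-theory of spaces*, in Lecture Notes in Math. 1126, Springer, 1985, 318–419.

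[We] C. A. Weibel, *An Introduction to Homological Algebra*, Cambridge Univ. Press, 1994.
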